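# Nonperturbative low-frequency laws for ultrasound propagation in Ising magnets with long-range correlated defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultrasound attenuation and velocity dispersion are studied, without a loop expansion, for a three-dimensional kinetic Ising magnet whose vacancies are generated by a Gaussian field with correlations $|x|^{-a}$, $a>1$. For $2\le a\le3$, two-loop field theory predicts an $\omega^2$ law at low frequency on both sides of the transition. Upper and lower bounds of matching form are proved here, and they show that this law often fails. With $\ell=\ln(1/\omega)$, the attenuation in the ordered phase at weak dilution and low temperature is $\omega\exp[-\Theta(\Psi)]$, where $\Psi=\ell^{a/2}$ for $a<2$, $\Psi=\ell/\ln\ell$ for $a=2$, and $\Psi=\ell$ for $a>2$. In the paramagnetic phase, specified by a static finite-size condition, the $\omega^2$ law holds for $a>2$ and fails for $a<2$. For $a\le2$ the lower bounds also hold on the critical line, where they exclude any universal frequency exponent larger than one.

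## I. Introduction

A sound wave in a magnetic solid modulates the exchange interaction, and the delayed response of the spins absorbs the wave and changes its velocity [1,2]. Near a second-order transition this response is slow. The attenuation is then usually written as

$$\alpha(\omega,\tau)\sim\omega^2|\tau|^{-\alpha_C-z\nu}\phi(y),\qquad y\propto\omega|\tau|^{-z\nu},\tag{1}$$

where $\tau$ is the reduced temperature and $\alpha_C$ the specific-heat exponent.

Point-like defects were included in this description in Refs. [3,4]. Correlated defects are described by the model of Weinrib and Halperin [5], in which the disorder correlations decay as $|x|^{-a}$. Its static behavior, in particular the relation $\nu=2/a$, has been examined in field theory [6] and in simulations of site-diluted lattices [7,8]. Prudnikov and Prudnikov [9] calculated its acoustic scaling functions to two loops. For every $2\le a\le3$, and on both sides of $T_c$, they found that the attenuation and the dispersion vanish as $\omega^2$. We know of no later calculation of these quantities.

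A loop expansion does not see rare regions with exponentially long relaxation times. For uncorrelated disorder, such regions control the spin autocorrelation in the paramagnetic Griffiths phase [10,11]. In the ordered phase Huse and Fisher predicted a power-law decay [12]. Wouts proved a corresponding lower bound, and an upper bound in two dimensions [13]. Long-range correlations enhance rare-region effects, as was found for quantum chains [14] and, by an optimal-fluctuation argument, for the contact process [15]. In Gaussian percolation the cost of such fluctuations is a capacity, with logarithmic corrections in marginal cases [16].

These results do not determine the acoustic response. Sound couples to the energy, which is unchanged when an isolated region reverses. Moreover, absorption at frequency $\omega$ requires modes with rates close to $\omega$, so the existence of slow modes is not enough.

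In this paper we find the low-frequency laws for a lattice version of the Weinrib–Halperin model. The lower bounds come from pairs of ordered domains joined by one bond, with a size tuned to the frequency. The upper bounds come from an inequality that reduces the dynamics to static cluster sizes. Our ordered-phase law for $a>2$ is the acoustic counterpart of Refs. [12,13], and the paramagnetic form for $a\le2$ is the one that the reasoning of Ref. [15] suggests. To our knowledge the acoustic laws and their proofs are new, as is the marginal form $\ell/\ln\ell$ in this setting.

Section II defines the model and states the theorem. The upper bounds are proved in Sec. III and the lower bounds in Sec. IV. Section V compares the results with the two-loop predictions.

## II. Model and ultrasound characteristics. Main result

Let $\psi$ be the centered Gaussian field on $\mathbb Z^3$ with covariance

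$$g(x)=v\,\delta_{x,0}+w\int_1^\infty W(x/r)\,\frac{dr}{r^{1+a}},\qquad v,w>0.\tag{2}$$

Here $W(x)$ is the normalized overlap volume of two balls of unit diameter at separation $x$. For $x\ne0$, $g(x)$ is exactly proportional to $|x|^{-a}$. Since $\hat W\ge0$ and $\hat W(0)>0$, the Fourier transform obeys $\hat g\ge v$, and $\hat g(k)\ge c|k|^{a-3}$ for $a<3$.

A site is occupied ($p_x=1$) if $\psi_x\le h$ and vacant ($p_x=0$) otherwise, so large $h$ means weak dilution. We call $(p_x)$ the *pattern*. The Hamiltonian is

$$H=-\sum_{\langle xy\rangle}p_xp_y\sigma_x\sigma_y .$$

Vacant sites carry free spins. We write $\beta=1/T$, and $T_0$ for the critical temperature of the pure system. The spins follow unit-rate heat-bath dynamics in the plus state, with semigroup $P_t$ and Dirichlet form $\mathcal D$. Disorder probabilities and averages are denoted by $\mathsf P$ and $[\cdot]$.

The energy $E$ in a cube $\Lambda$ defines a positive measure of relaxation rates through

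$$\Gamma(t)=|\Lambda|^{-1}\big[\operatorname{Cov}(E,P_tE)\big]=\int e^{-\lambda t}\mu(d\lambda).$$

Let the strain modulate the exchange constant. To second order in this coupling, the fluctuation-dissipation theorem gives a long-wavelength correction to the elastic modulus proportional to $-\int\lambda(\lambda-i\omega)^{-1}\mu(d\lambda)$. This corresponds to the self-energy $\Sigma(0,\omega)$ of Ref. [9]. Up to constant factors, the attenuation and the dispersion of the squared velocity are therefore

$$\alpha(\omega)=\int\frac{\lambda\omega^2}{\lambda^2+\omega^2}\,\mu(d\lambda),\qquad
\Delta(\omega)=\int\frac{\omega^2}{\lambda^2+\omega^2}\,\mu(d\lambda).\tag{3}$$

All bounds refer to both the upper and the lower limit as $\Lambda\uparrow\mathbb Z^3$ at fixed $\omega$. Positive constants $c,C$ may depend on $g,h,T$.

We use the joint law $\mathbb P$ of the spins and the Fortuin–Kasteleyn (FK) bonds $\eta$ [17]. A pair $(\sigma,\eta)$ has weight $(e^{2\beta}-1)^{|\eta|}$ if every open bond joins equal spins on occupied sites. Given $\eta$, the finite clusters not attached to the boundary have independent random signs. The cluster of $x$ is $\mathcal C_x$. "Connected" refers to nearest neighbors, and "$*$-connected" also allows diagonal neighbors.

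Divide the lattice into blocks $B$ of side $R=2^j$, and let $\hat B$ be the concentric cube of side $3R$. Let $U_B$ be the event that $\eta|_{\hat B}$ has exactly one cluster of diameter at least $\sqrt R$, and that this cluster has at least $\theta R^3$ sites in $B$.

A property of the pattern in $\hat B$ is *robust* if there is $\Delta h>0$ such that, with probability tending to one as $R\to\infty$, it holds for all patterns between those of the levels $h\pm\Delta h$. The two phases are described by static finite-size conditions.

**(P)** For each $\epsilon>0$ this property is robust: with wired boundary conditions, $B$ is connected to $\partial\hat B$ with probability at most $\epsilon$.

**(O)** For some $\theta>0$ and each $\epsilon>0$ this property is robust: with any boundary conditions, $U_B$ has probability at least $1-\epsilon$.

Put $\ell=\ln(1/\omega)$ and

$$\Psi(\ell)=\begin{cases}\ell^{a/2},&1<a<2,\\ \ell/\ln\ell,&a=2,\\ \ell,&a>2.\end{cases}$$

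**Theorem.** *Let $a>1$ and $0<T<T_0$, and let $X$ stand for either $\alpha(\omega)/\omega$ or $\Delta(\omega)$. There are $h_1,T_1>0$ depending only on $g$, and $h_0(T)<\infty$, such that the following hold for all small $\omega$.*

*(a) If $h\ge h_1$ and $T\le T_1$, then*

$$e^{-C\Psi(\ell)}\le X\le e^{-c\Psi(\ell)}.$$

*The lower bound also holds whenever $h\ge h_0(T)$ or (O) is satisfied.*

*(b) If $a\le2$, then $X\ge\exp(-C\ell^{a/2})$ for every $h$.*

*(c) Assume (P), which holds at every temperature if $h\le-h_1$. For $a\le2$, $X\le\exp(-c\ell^{a/2})$. For $a>2$, both $\alpha$ and $\Delta$ lie between $c\omega^2$ and $C\omega^2$.*

*(d) Let $T\le T_1$. If $a>2$ and $h\ge h_1$, or if $a=2$ and $h\le-h_1$, then*

$$\omega^{x_2T}\le X\le\omega^{x_1T}.$$

*For $a=2$ the lower bound holds for every $h$. The constants $x_1,x_2>0$ do not depend on $T$, and $x_2$ is bounded for bounded $h$.*

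Besides the comparison and FKG inequalities for FK measures [17], the proof uses four known facts.

**(F1) Gaussian inequalities** [18]. A maximum of centered Gaussian variables with variances at most $\varsigma^2$ exceeds its mean by $u$ with probability at most $e^{-u^2/2\varsigma^2}$. Let $\|\varphi\|_g^2=(\varphi,g^{-1}\varphi)$. An event at $\|\cdot\|_g$-distance $d$ from an event of probability at least $1/2$ has probability at most $e^{-d^2/2}$. Finally, the Cameron–Martin formula and the Schwarz inequality give

$$\mathsf P(\psi\in\mathcal E)\ge\mathsf P(\psi+\varphi\in\mathcal E)^2\,e^{-\|\varphi\|_g^2}.\tag{4}$$

**(F2) Swendsen–Wang dynamics** [19,20]. Consider an Ising ferromagnet on any graph with $n$ vertices and couplings in a fixed compact subset of $(0,\infty)$. Its Swendsen–Wang dynamics mixes in time polynomial in $n$. Hence

$$\operatorname{Var}f\le Cn^C\,\mathbb E\operatorname{Var}(f\mid\eta).\tag{5}$$

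A plus boundary is covered by merging it into one vertex and extending $f$ evenly.

**(F3) Coarse graining** [21,22]. For the pure system at $T<T_0$ there is $\theta>0$ such that $\mathbb P(U_B)\to1$ as $R\to\infty$, uniformly in the boundary conditions.

**(F4) Boundary connectivity** [23]. Suppose that a finite set and its complement, in $\mathbb Z^3$ or in a cube, are both connected. Then the sites of the set adjacent to the complement form a $*$-connected set.

## III. Defect fluctuations and cluster relaxation. Upper bounds

### A. Connected sets of defects

Write $\psi=\sum_{k\ge0}\psi_k$, where $\psi_k$ comes from $2^k\le r<2^{k+1}$ in Eq. (2) and $\psi_0$ includes the white noise. These fields are independent. The field $\psi_k$ has range $2^{k+1}$ and standard deviation $w_k\le C2^{-ka/2}$. Put $\psi^{(j)}=\sum_{k\ge j}\psi_k$ and $\bar a=\min(a,5/2)$. The first lemma is a correlated version of the bound on greedy lattice animals [24].

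**Lemma 1.** *Let $\Xi_n$ be the maximum of $\sum_{B\in\gamma}\max_B|\psi^{(j)}|$ over $*$-connected sets $\gamma$ of $n$ blocks of side $R=2^j$ that contain a given block. There are finite constants $\kappa_j\to0$ such that*

$$\mathsf P\big(\Xi_n\ge(\kappa_j+u)n\big)\le\exp(-cu^2R^{\bar a}n^{\bar a/3}).$$

*Proof.* The variable $\Xi_n$ is a maximum of sums $\sum_B\pm\psi^{(j)}(x_B)$. The covariance of $\psi^{(j)}$ is at most $C(R+|x|)^{-\bar a}$, so these sums have variance at most $CR^{-\bar a}n^{2-\bar a/3}$. By (F1), it suffices to show that each $\psi_k$ with $k\ge j$ contributes at most $C(k+1)w_kn$ to the mean.

Let $M_k=2^{4(k+1)}$. If $n\le M_k$, only $C(RM_k)^3$ sites are involved, and the usual bound on a Gaussian maximum suffices.

If $n>M_k$, then $\gamma$ is covered by a $*$-connected union $\mathcal U$ of at most $m=Cn/M_k$ grid cubes of side $RM_k$. There are at most $e^{Cm}$ such unions. Put $Y_x=(|\psi_k(x)|/w_k-b_k)_+$, where $b_k=C(k+1)$ is so large that $4e^{-b_k}(RM_k)^3\le1$. The $Y_x$ are independent on each of $D=2^{3(k+1)}$ sublattices, and $[e^{Y_x}]\le1+4e^{-b_k}$. Hölder's inequality gives $[\exp(D^{-1}\sum_{\mathcal U}Y_x)]\le e^m$. Thus

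$$\Big[\max_{\mathcal U}\sum_{\mathcal U}Y_x\Big]\le CDm\le Cn,$$

and the contribution of $\psi_k$ is at most $(b_k+C)w_kn$. ∎

Given a stationary set of *marked* blocks, call a $*$-connected set of blocks *irregular* if more than half of it is marked. Call the marked set *sparse* if, for every $n$, a given block belongs to an irregular set of size $n$ with probability at most $\exp(-Mn^{\bar a/3})$. Here $M$ is a large numerical constant, fixed in Sec. IV C.

**Lemma 2.** *(i) For given $R$ and large $u$, the blocks with $\max_{\hat B}|\psi|>u$ are sparse. (ii) For large $R$, the blocks lacking a robust property are sparse.*

*Proof.* (i) For an irregular set of size $n$, the union of the cubes $\hat B$ has at most $27R^3n$ sites. At least $n/54$ of them have $|\psi|>u$. Apply Lemma 1 with $j=0$.

(ii) A block lacking the property is of one of two kinds. Either $\max_{\hat B}|\psi^{(j)}|>\Delta h/2$, or the property fails for some pattern between the levels $h\pm\Delta h/2$ of $\psi-\psi^{(j)}$.

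By Lemma 1, a $*$-connected set of size $n$ with $n/4$ blocks of the first kind exists with probability at most $\exp(-cR^{\bar a}n^{\bar a/3})$. By robustness, a block is of the second kind with probability $\epsilon_R\to0$. These events are independent at a spacing of five blocks, so the corresponding bound for the second kind is $C^n\epsilon_R^{n/500}$. ∎

### B. Static estimates

Let $\Lambda_r$ be the cube of radius $r$. In the plus state define

$$q(V)=[\mathbb P(V<|\mathcal C_0|<\infty)],\qquad I(r)=[\langle\sigma_0\rangle^+_{\Lambda_r}-\langle\sigma_0\rangle^+].$$

**Lemma 3.** *Under (P), $q(V)\le C\exp(-cV^{\bar a/3})$. For $h\ge h_1$ and $T\le T_1$, $q(V)\le C\exp[-c\Psi(V^{2/3})]$ for large $V$. In both cases $I(r)\le C\exp(-cr^{1/3})$. For $|h|\ge h_1$ and $T\le T_1$ the constants do not depend on $T$.*

*Proof.* **Paramagnetic phase.** If $|\mathcal C_0|>V$ and $V$ is large, the cluster meets a connected set of $n=\lfloor V/R^3\rfloor$ blocks and joins each block $B$ to $\partial\hat B$. By Lemma 2, outside disorder probability $\exp(-Mn^{\bar a/3})$, half of the blocks of every such set have crossing probability at most $\epsilon$. Select those with disjoint $\hat B$. The thermal probability is then at most $C^n\epsilon^{n/54}\le e^{-n}$. The same argument for a path from $0$ to $\partial\Lambda_r$ bounds $I(r)$.

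If $h\le-h_1$, occupied sites have large $|\psi|$. Lemma 1 with $j=0$ then gives (P) and both bounds directly.

**Ordered phase.** The FK bonds dominate independent bonds of density $\tanh\beta$. Assign each lattice edge to its lower endpoint. Represent the event that one of the three edges of $x$ is closed as $|\zeta_x|>h'$, with independent standard Gaussians $\zeta_x$. Then $h'\to\infty$ as $T\to0$.

Put $Y_x=|\psi_x|+|\zeta_x|$, fix a large $u$, and let $h,h'\ge u$. Neighbors with $Y<u$ are then FK-connected. Let $\mathcal I$ be the union of the infinite components of $\{Y<u\}$. Let $\mathcal H$ be the component of $0$ in the complement of $\mathcal I$, taken empty if $0\in\mathcal I$.

A finite $\mathcal C_0$ lies in $\mathcal H$, and so does any path of minus spins from $0$. Explore the minus spins connected to the exterior of $\Lambda_r$. If they do not reach $0$, the conditional mean of $\sigma_0$ is at least $\langle\sigma_0\rangle^+_{\Lambda_r}$. Hence

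$$q(V)\le\mathsf P(|\mathcal H|\ge V),\qquad I(r)\le2\,\mathsf P(|\mathcal H|\ge r).$$

Call $(\psi,\zeta)$ *typical* if the following holds: every $*$-connected set of $n\ge V^{2/3}$ sites that comes within distance $n$ of $0$ has $Y\le u/2$ on at least half of its sites. Lemma 1 also applies to $\zeta$, so this has probability at least $1/2$. Take a typical $(\psi,\zeta)$, and take $(\psi',\zeta')$ whose hole $\mathcal H'$ contains a connected set $\mathcal H_V\ni0$ of $V$ sites. We bound the distance between these two configurations.

Suppose that a set $Z$ together with $\{Y>u/2\}$ blocks all paths from $\mathcal H_V$ to infinity. Add to $\mathcal H_V$ all sites reached by paths from it, up to and including their first blocked site, and fill the holes. By (F4), the inner boundary of the resulting set is $*$-connected. It is blocked and surrounds $0$. It has at least $V^{2/3}$ sites, since some coordinate projection of $\mathcal H_V$ is that large.

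Typicality therefore gives $|Z|\ge m=\lceil V^{2/3}/2\rceil$. By Menger's theorem there are $m$ disjoint infinite paths from $\mathcal H_V$ on which $Y\le u/2$.

Each of these paths contains a site with $Y'\ge u$. Choose one such site on each path, and call the resulting set $F$. The paths are disjoint and leave every cube, so a cube of radius $r$ contains at most $Cr^2$ points of $F$. Consequently

$$\sum_{x,y\in F}g(x-y)\le Cm\sum_{r=1,2,4,\dots}r^{-a}\min(r^2,m)\le\frac{Cm^2}{\Psi(m)}.\tag{6}$$

On the other hand, $\sum_F(|\psi'-\psi|+|\zeta'-\zeta|)\ge um/2$. By the Schwarz inequality, the squared Cameron–Martin distance between the two configurations is at least $c\Psi(m)$. Now (F1) gives $\mathsf P(|\mathcal H|\ge V)\le e^{-c\Psi(m)}$. ∎

### C. From cluster sizes to relaxation

The next statement is a weak Poincaré inequality in the sense of Ref. [25]. The ordering of sites used in its proof is in the spirit of Ref. [11].

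**Lemma 4.** *Consider any pattern on a set of $n$ sites. With plus boundary conditions, let $\pi_V$ be the probability that a cluster not attached to the boundary has more than $V\ge1$ sites. Then*

$$\operatorname{Var}f\le Cn^C\Big\{e^{72(1+\beta)V^{2/3}}\mathcal D(f)+\pi_V\|f\|_\infty^2\Big\}.\tag{7}$$

*With free boundary conditions, Eq. (7) holds for even $f$, where $\pi_V$ is now the probability that two clusters have more than $V$ sites.*

*Proof.* Apply Eq. (5), and then the Efron–Stein inequality to the independent cluster signs. For even $f$, the sign of the largest cluster may be held fixed. It remains to bound, for each $x$, the mean of $(f(\sigma^{\mathcal C_x})-f(\sigma))^2$ on the event that $\mathcal C_x$ is unattached and $|\mathcal C_x|\le V$. Here $\sigma^{\mathcal C}$ denotes reversal on $\mathcal C$.

Tile the lattice by cubes of side $r=\lceil V^{1/3}\rceil$, shifted along the diagonal. Each edge joins different cubes for exactly one of the $r$ shifts. So for some shift at most $6V/r$ edges touching $\mathcal C_x$ do so. Order the sites cube by cube, lexicographically within each cube, and let $D_i$ be the set of the first $i$ sites. At most $3r^2$ boundary edges of $D_i$ lie inside the current cube. Hence at most $m=9r^2$ boundary edges of $D_i$ touch $\mathcal C_x$.

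Define $(\sigma_i,\eta_i)$ by reversing $\mathcal C_x\cap D_i$ and closing those edges. This configuration is allowed, and its weight is at least $e^{-2\beta m}$ times the original weight.

Given $x$, $i$, the shift and $(\sigma_i,\eta_i)$, one recovers $(\sigma,\eta)$ by exploring from $x$ and asking whether each boundary edge encountered was open. There are thus at most $2^m$ preimages. Consecutive configurations $\sigma_i$ differ in at most one spin. By the Schwarz inequality, the required mean is at most

$$nr(2e^{2\beta})^m\sum_y\mathbb E\big(f(\sigma^{\{y\}})-f(\sigma)\big)^2 .$$

Since the flip rates are bounded below and $m\le36V^{2/3}$, Eq. (7) follows. ∎

*Proof of the upper bounds.* Couple the stationary dynamics monotonically, with common clocks, to the stationary dynamics in cubes with plus boundary conditions. At distance $r$ from the boundary of a cube, the averaged probability of disagreement is at most $I(r)$. Processes in disjoint cubes are independent. Bonds at distance $r'$ therefore have averaged covariance at most $CI(r'/4)$ in modulus, at all times. In particular $\Gamma(0)\le C$.

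For bonds at distance at most $r$, use a common cube of radius $3r$. In this cube $[\pi_V]\le Cr^3q(V)$. Indeed, the probability that a given set is an unattached cluster is a factor depending only on that set, times the probability that its boundary edges are closed. The latter is smaller in the wired cube than in infinite volume.

Now insert Eq. (7) into $\frac{d}{dt}\operatorname{Var}P_tf=-2\mathcal D(P_tf)$, and use

$$2|\operatorname{Cov}(f,P_tf')|\le\operatorname{Var}P_{t/2}f+\operatorname{Var}P_{t/2}f'.$$

This gives

$$\Gamma(t)\le Cr^C\{e^{-t/t_V}+q(V)\}+Ce^{-cr^{1/3}},\qquad t_V=Cr^Ce^{72(1+\beta)V^{2/3}}.$$

Choose $r=(\ln t)^7$ and $V^{2/3}=\ln t/(216(1+\beta))$. For large $t$,

$$\Gamma(t)\le(\ln t)^Cq(V)+e^{-(\ln t)^2}.\tag{8}$$

Splitting the integrals (3) at $\lambda=\sqrt\omega$ gives

$$X\le e\,\Gamma(\omega^{-1/2})+\sqrt\omega\,\Gamma(0).$$

With Lemma 3, this proves the upper bounds in (a), in (d), and in (c) for $a\le2$.

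Under (P) with $a>2$, the bound (8) decays faster than any power. Then $\int\lambda^{-1}d\mu$ and $\int\lambda^{-2}d\mu$ are bounded, so $\alpha,\Delta\le C\omega^2$. Isolated pairs of occupied sites have positive density and give $\alpha,\Delta\ge c\omega^2$. This completes (c). ∎

## IV. Slow domain pairs. Lower bounds

### A. A single domain

We use the coarse graining of Ref. [21]. Fix a small numerical $\epsilon_0$ and a large $R$. A block is *clean* if its pattern gives $\mathbb P(U_B)\ge1-\epsilon_0/2$ for all boundary conditions. If $\theta$ is taken from (F3), every block with no vacancy in $\hat B$ is clean. If $\theta$ is taken from (O), cleanliness is robust.

A block is *good* if $U_B$ occurs and the spins of $B$ outside the large cluster sum to less than $\theta R^3$ in modulus. Otherwise it is *bad*. The magnetization of a good block has the sign of its large cluster. The large clusters of adjacent good blocks are connected, because each contains a path of diameter at least $\sqrt R$ inside its own block.

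Given $\eta\in U_B$, the sum of the remaining spins has variance $O(R^{9/2})=o(R^6)$. These sums are conditionally independent for disjoint cubes $\hat B$. Hence, for every set $F$ of clean blocks,

$$\mathbb P(\text{all blocks of }F\text{ are bad})\le\epsilon^{|F|},\qquad\epsilon=\epsilon_0^{1/27}.\tag{9}$$

For $T\le T_1$ we replace (F3) by a simpler choice. Take $R=4$ and $\theta=1/2$. Call $B$ clean if $\hat B$ has no vacancy, and good if all bonds of $\hat B$ are open. Then Eq. (9) holds with $\ln(1/\epsilon)$ proportional to $\beta$.

Let $Q$ be a cube of $N^3$ blocks, with side $\rho=NR$. For a $*$-connected set $\gamma$ of its blocks, let $\bar\gamma$ be the complement in $Q$ of the largest component of $Q\setminus\gamma$. The isoperimetric inequality gives

$$|\bar\gamma|\le C\min(|\gamma|^{3/2},N|\gamma|).\tag{10}$$

We call $Q$ a *core* if blocks can be marked so that:

1. all but $O(\rho)$ of its unclean blocks are marked;
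2. every irregular $\gamma\subset Q$ has $|\gamma|<\sqrt N$, and the corresponding sets $\bar\gamma$ cover at most $N^3/8$ blocks.

A *domain* is a set $G$ containing the $R$-neighborhood of a core $Q$, with $|G\setminus Q|\le\delta\rho^3$ and free boundary conditions. Let $s=\pm1$ be the majority of the signs of the block magnetizations in $Q$. A tie in a block, or in $Q$, is broken by a fixed spin of that set. Thus $s$ is odd.

**Lemma 5.** *There is $b>0$, independent of $\delta\in(0,\theta/6)$, such that every large domain satisfies $\mathcal D(s)\le e^{-b\rho^2}$. Outside probability $e^{-c\rho^2}$, exactly one cluster has more than $V=3\delta\rho^3$ sites. Its sign is $s$, and it has at least $\theta\rho^3/2$ sites in $Q$. With the low-temperature choice of blocks, $b$ is proportional to $\beta$.*

*Proof.* Call the $*$-components of the bad blocks in $Q$ contours. Let $\xi$ be a small numerical multiple of $\ln(1/\epsilon)$, so that $e^{\xi|\bar\gamma|/N}\le\epsilon^{-|\gamma|/4}$ by Eq. (10). Expand the product of $1+(e^{\xi|\bar\gamma|/N}-1)$ over the contours that are not irregular, and use Eq. (9):

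$$\mathbb E\exp\Big(\frac\xi N\sum|\bar\gamma|\Big)\le e^{O(\rho)}\exp\Big(\sum_\gamma\frac{\xi|\bar\gamma|}{N}\epsilon^{|\gamma|/4}\Big)\le e^{O(\rho)+\xi N^2/16}.$$

The middle sum runs over all $*$-connected sets. Thus these contours fill at most $N^3/8$ blocks, outside probability $e^{O(\rho)-\xi N^2/16}$.

If only contours with $|\gamma|\ge\sqrt N$ are included, the middle sum is $o(1)$. These large contours therefore fill at most $\delta N^3$ blocks, outside probability $e^{O(\rho)-\xi\delta N^2}$.

On the first event, the *sea* $Q\setminus\bigcup\bar\gamma$, with the union over all contours, has at least $3N^3/4$ blocks. By (F4) the sea is connected, and each connected set of blocks outside it lies in a single $\bar\gamma$. The large clusters of the sea blocks form one giant cluster. Its sign is $s$, and no single spin flip changes $s$. This gives the bound on $\mathcal D(s)$, with $b=\xi/(20R^2)$.

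Any other cluster of diameter at least $\sqrt R$ avoids the sea, so each of its pieces in $Q$ lies in one $\bar\gamma$. If $|\gamma|<\sqrt N$, then $\bar\gamma$ has $O(N^{3/4})$ blocks. Such a piece is either the whole cluster or lies within $O(N^{3/4})$ blocks of the surface of $Q$. On the second event, the cluster therefore has at most $2\delta\rho^3+O(\rho^{11/4})\le V$ sites. ∎

From now on $\delta$ is so small that $72(1+\beta)(3\delta)^{2/3}\le b/3$.

### B. Two linked domains

A *pair* consists of two disjoint domains $G_1,G_2$ with the same $\rho$, coupled only by one bond $y_1y_2$. We also require $\mathbb P_{G_i}(|\mathcal C_{y_i}|>V)\ge e^{-C\rho}$ for $i=1,2$.

The relative orientation $S=s_1s_2$ is even, so it can couple to the energy. Let $\hat S$ be $S$ centered and normalized, and let $\mu_S$ be its spectral measure. Define $t_*$ by $\int e^{-\lambda t_*}d\mu_S=e^{-1}$. Let $\Pi$ be the spectral projection on the rates $1/(2t_*)\le\lambda\le2/t_*$.

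**Lemma 6.** *For large $\rho$, with $b'=200(1+\beta)$ and norms in $L^2$ of the Gibbs measure,*

$$e^{b\rho^2/2}\le t_*\le e^{b'\rho^2},\qquad\|(1-\Pi)\hat S\|\le e^{-c\rho^2},\qquad\|\Pi H\|\ge e^{-C\rho}.$$

*Proof.* Put $m_i=\langle s_i\sigma_{y_i}\rangle_{G_i}$. Expanding the weight of the linking bond gives

$$\langle S\rangle=m_1m_2\tanh\beta.\tag{11}$$

Thus $\operatorname{Var}S\ge c$, and $\mathcal D(\hat S)\le Ce^{-b\rho^2}$ by Lemma 5. The lower bound on $t_*$ follows from $e^{-1}\ge1-t_*\mathcal D(\hat S)$. The upper bound follows from Eq. (7) with $V=n\le3\rho^3$.

Any function on $G_i$ is $f=f_1+s_if_2$ with $f_1,f_2$ even. We have

$$\|f-\mathbb E(f|s_i)\|^2=\operatorname{Var}f_1+\operatorname{Var}f_2,$$

$$\mathcal D(f_1)\le\mathcal D(f),\qquad\mathcal D(f_2)\le2\mathcal D(f)+2\|f\|_\infty^2\mathcal D(s_i).$$

Apply Lemmas 4 and 5 to $f_1$ and $f_2$, in each of the two domains in turn. Restoring the link changes norms and Dirichlet forms by bounded factors. For every even $f$ on the pair we obtain

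$$\operatorname{dist}\big(f,\operatorname{span}\{1,S\}\big)^2\le e^{b\rho^2/2}\mathcal D(f)+e^{-c\rho^2}\|f\|_\infty^2 .\tag{12}$$

Take $f=P_{t_*}\hat S$, for which $\mathcal D(f)\le\mathcal D(\hat S)$. The left side of Eq. (12) is then the variance of $e^{-\lambda t_*}$ under $\mu_S$, and the right side is at most $e^{-c\rho^2}$. Chebyshev's inequality gives the second assertion.

By Lemma 5, $\mathbb E(s_i\sigma_{y_i}|\eta)$ differs from the indicator of the increasing event $\{|\mathcal C_{y_i}|>V\}$ by at most $e^{-c\rho^2}$ in mean modulus. Hence $m_i\ge e^{-C\rho}$. The derivative $\partial_\beta m_i$ is a positive multiple of $\operatorname{Cov}(s_i\sigma_{y_i},|\eta|)$. The FKG inequality therefore gives $\partial_\beta m_i\ge-C\rho^3e^{-c\rho^2}$. Differentiating Eq. (11), we find

$$-\operatorname{Cov}(H,S)=\partial_\beta\langle S\rangle\ge e^{-C\rho}.$$

Finally, $|\operatorname{Cov}(H,\hat S)|\le\|\Pi H\|+C\rho^3\|(1-\Pi)\hat S\|$, which proves the third assertion. ∎

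### C. Construction of the pairs

Let $L$ be the largest multiple of $2R$ with $b'L^2\le\ell$, and fix an integer $K\ge2$ with $K^2\ge4b'/b$. For $\rho=L,L+2R,\dots,KL$, take two cubes $Q^1_\rho,Q^2_\rho$ of side $\rho$. Their centers are fixed block corners, $4KL$ apart along an axis, in the middle of a cube $\Lambda_*$ of side $10KL$. Let $d_\rho(x)$ be the maximum-norm distance from $x$ to $Q^1_\rho\cup Q^2_\rho$.

Put $L'=\lfloor\delta L/20\rfloor$. Take $u>\kappa_0+1$ as in Lemma 2(i), and put $h_0=u$ and $A=|h|+u+1$. We enclose the cubes by walls of vacancies at $d_\rho\approx L'$ in one of three ways.

**Case I: $a\le2$, any $h$.** Shift $\psi$ by a function $\varphi_\rho$ that equals $-A$ for $d_\rho\le L'/2$, equals $A$ for $|d_\rho-L'|\le L'/4$, vanishes for $d_\rho\ge2L'$, and is linear in $d_\rho$ elsewhere. The lower bound on $\hat g$ and Hölder's inequality give

$$\|\varphi_\rho\|_g^2\le C\|\varphi_\rho\|_2^{a-1}\|\nabla\varphi_\rho\|_2^{3-a}\le CL^a.\tag{13}$$

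**Case II: $a=2$, with $h\ge h_0$ or (O).** Only the wall is shifted. Let $\chi$ be the trapezoid equal to one on $[-1,1]$ and zero outside $[-2,2]$. Put

$$\varphi_\rho=\frac AJ\sum_r\chi_r,\qquad\chi_r=\chi\Big(\frac{d_\rho-L'}{r}\Big),$$

where $r$ runs over the $J\ge c\ln L$ powers of two between $L^{1/2}$ and $L^{3/4}$. For $r\le r'$,

$$\int|k||\hat\chi_r||\hat\chi_{r'}|\,d^3k\le C\|\chi_r\|_2\|\nabla\chi_{r'}\|_2\le CL^2\sqrt{r/r'}.$$

Summing over $r$ and $r'$ gives

$$\|\varphi_\rho\|_g^2\le CL^2/\ln L.\tag{14}$$

**Case III: $a>2$, with $h\ge h_0$ or (O).** Put $\varphi_\rho=0$ and vacate the $O(L^2)$ sites with $d_\rho=L'$.

We pass from $\rho$ to $\rho+2R$ one site at a time. In Case III the new wall is built before the old one is removed. In Cases I and II the values of $\varphi_\rho$ are replaced one by one with those of $\varphi_{\rho+2R}$. Every intermediate shift $\varphi$ then satisfies

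$$\|\varphi-\varphi_\rho\|_g^2\le v^{-1}\|\varphi_{\rho+2R}-\varphi_\rho\|_2^2 .$$

The right side is $O(L)$ in Case I and $O(L^{3/2})$ in Case II, so Eqs. (13) and (14) persist.

Mark the blocks with $\max_{\hat B}|\psi|>u$. When (O) is being used, mark instead the unclean blocks of the original pattern. In either case the marked set is sparse, and unmarked blocks of the cubes are clean throughout the construction. Let $\tilde\psi$ be $\psi$ without its white-noise part. With probability tending to one, the following three statements hold.

- **Condition 2 for a core holds in all $Q^i_\rho$.** A union bound excludes large irregular sets. A given block lies within $C|\gamma|^{3/2}$ of an irregular $\gamma$ with probability at most $C\sum_nn^{9/2}e^{-Mn^{1/3}}$. We fix $M$ to make this less than $1/10$. The ergodic theorem, which applies because $g\to0$, then bounds the covered fraction by $1/8$.

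- **No connected set of $\sqrt L$ sites in $\Lambda_*$ has $|\psi|>u$ throughout.** This follows from Lemma 1. No occupied path can then cross a wall in Cases I and II.

- **The field $\tilde\psi$ is moderate.** We have $|\tilde\psi|\le\ln L$ in $\Lambda_*$. In Case III, also $\sum\tilde\psi_x^2\le CL^2$ on each wall. This follows from Chebyshev's inequality, since there are $O(L)$ such sums and each has variance $O(L^2)$.

Fix such a field. We turn each pattern of the sequence into one containing a pair, by changing $O(L)$ sites.

Occupy a straight lattice segment joining the two centers. Wherever $d_\rho\ge L'/4$ on the segment, vacate its four off-axis neighbors. Let $y_1y_2$ be its middle bond. With this bond cut, let $G_i$ be the union of the components meeting the $L'/4$-neighborhood of $Q^i_\rho$, counting a vacancy as a component. Then

$$|G_i\setminus Q^i_\rho|\le(\rho+4L')^3-\rho^3+O(L)\le\delta\rho^3,$$

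so $G_i$ is a domain.

By Lemma 5, some site of $Q^i_\rho$ belongs to a cluster of more than $V$ sites with probability at least $\theta/4$. Occupy a shortest path from the center to this site. By monotonicity and the FKG inequality, $\mathbb P_{G_i}(|\mathcal C_{y_i}|>V)\ge e^{-CL}$. Thus $G_1\cup G_2$ is a pair, and it is isolated from the rest of the lattice.

### D. Tuning to the frequency

By Lemma 6, $t_*\le1/\omega$ at the start of the sequence and $t_*\ge1/\omega$ at its end. We show that $\ln t_*$ changes by $O(L)$ in each step.

Consecutive patterns differ at $O(L)$ sites. Their free Gibbs measures in $\Lambda_*$, and their Dirichlet forms, therefore agree within factors $e^{CL}$. Let primes refer to the second pattern, and put $f=\langle S\rangle+\Pi S$. Then $\mathcal D(f)\le2/t_*$ and $\|f-S\|\le e^{-cL^2}$.

If the cores are the same, $S'=S$. If they change, Lemma 5 shows that $S'=S$ outside probability $e^{-cL^2}$, since both record the signs of the largest clusters. In either case $\|f-S'\|'\le e^{CL-cL^2}$. Lemma 6 then gives $\|\Pi'f\|'\ge c$, and so

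$$c/t_*'\le\mathcal D'(f)\le e^{CL}/t_*.$$

The reverse inequality follows by symmetry.

Some pattern in the sequence thus has $|\ln(\omega t_*)|\le CL$. By Lemma 6 it belongs to the following event $\mathcal E$: the components lying in the interior of $\Lambda_*$ have energy spectral weight at least $e^{-CL}$ in the interval $[\omega e^{-CL},\omega e^{CL}]$.

This pattern is obtained from that of $\psi+\varphi$ by changes on a set $Z$. The set $Z$ consists of the $O(L)$ sites just described and, in Case III, at most two walls. There are at most $L^C$ possible choices of $(\varphi,Z)$, so one deterministic choice works with probability at least $L^{-C}$.

Given $\tilde\psi$, the occupations are independent, and either value at $x$ has probability at least $\exp[-C(1+\tilde\psi_x^2)]$. Imposing the required values on $Z$ gives

$$\mathsf P(\psi+\varphi\in\mathcal E)\ge\begin{cases}\exp(-CL\ln^2L)&\text{in Cases I and II},\\ \exp(-CL^2)&\text{in Case III}.\end{cases}$$

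Since $a>1$, Eqs. (4), (13) and (14) now yield

$$-\ln\mathsf P(\mathcal E)\le\begin{cases}CL^a&\text{in Case I},\\ CL^2/\ln L&\text{in Case II},\\ CL^2&\text{in Case III}.\end{cases}\tag{15}$$

Isolated components evolve independently, so their spectral measures add. On the interval in $\mathcal E$, the integrands of $\alpha/\omega$ and $\Delta$ are at least $e^{-CL}$. Tiling $\Lambda$ by copies of $\Lambda_*$ gives

$$X\ge e^{-CL}\,\mathsf P(\mathcal E).$$

With $L^2\sim\ell/b'$, this proves (b) and the lower bound in (a).

For $T\le T_1$, both $b$ and $b'$ are of order $\beta$. The numbers $R,\theta,\delta,K,u$ can then be chosen independently of $T$, and we take $h_1\ge u$. The coefficient of $L^2$ in Eq. (15), in Case III and in Case I with $a=2$, depends only on $g$ and on a bound for $|h|$. All other terms are $o(L^2)$. Since $L^2\le T\ell$, the lower bound in (d) follows. ∎

## V. Analysis of the ultrasound characteristics and conclusions

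Table I collects the attenuation laws. The symbol $\Theta(\cdot)$ denotes upper and lower bounds within constant factors.

**TABLE I.** Attenuation $\alpha(\omega)$ as $\omega\to0$, with $\ell=\ln(1/\omega)$. In our rows the dispersion has the form of $\alpha/\omega$, except in the paramagnetic phase with $a>2$, where it is $\Theta(\omega^2)$.

| Regime | $1<a<2$ | $a=2$ | $a>2$ |
|---|---|---|---|
| Two loops [9], both phases | not treated | $\omega^2$ | $\omega^2$ |
| Paramagnetic, condition (P) | $\omega e^{-\Theta(\ell^{a/2})}$ | $\omega^{1+\Theta(1)}$ | $\Theta(\omega^2)$ |
| Paramagnetic, $h\le-h_1$, $T\le T_1$ | $\omega e^{-\Theta(\ell^{a/2})}$ | $\omega^{1+\Theta(T)}$ | $\Theta(\omega^2)$ |
| Ordered, $h\ge h_1$, $T\le T_1$ | $\omega e^{-\Theta(\ell^{a/2})}$ | $\omega e^{-\Theta(\ell/\ln\ell)}$ | $\omega^{1+\Theta(T)}$ |

The threshold $a=2$ has a simple origin. A domain of size $L$ reverses over a barrier of order $L^2$. Creating it in a paramagnet costs $L^a$ in the logarithm of the probability. In the ordered phase only its surface has to be diluted. For $a=2$ the sum of $g$ over a surface diverges logarithmically, so this cost is $L^2/\ln L$, which is eventually smaller than any multiple of the barrier.

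For $a=2$, the frequency exponent of the attenuation in the ordered region of Table I is therefore $1$ and that of the dispersion is $0$. Both are $2$ at two loops. The lower bound is not confined to low temperature. It holds at every $T<T_0$ for sufficiently weak dilution, and wherever (O) holds. In all these cases the bulk viscosity, proportional to $\lim\alpha/\omega^2$, is infinite. For $2<a\le3$ the two-loop frequency law is confirmed under (P), but it fails in the ordered phase at weak dilution and sufficiently low temperature.

The bounds also constrain the critical regime. For $T\le T_1$, the proof of Lemma 3 shows that the spontaneous magnetization vanishes for $h\le-h_1$ and is positive for $h\ge h_1$. The critical line therefore lies between these levels. On that line, Eq. (1) predicts $\alpha\sim\omega^k$ with the universal exponent $k=1-\alpha_C/(z\nu)$. The exponents of Ref. [9] give $k\approx1.08$ for $a=2$, and $\nu=2/a$ gives $k=1+(3-a)/z$.

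For $a=2$, part (d) gives $\alpha\ge\omega^{1+x_2T}$, with a single constant $x_2$ along this part of the line. Any fixed $k>1$ thus fails at critical points of sufficiently low temperature. For $a<2$, part (b) excludes $k>1$ at every critical point with $T<T_0$.

The results have the following limits.

- They concern relaxational dynamics at leading order in the spin-phonon coupling, with $\omega\to0$ at fixed temperature.
- They do not give the crossover frequency, which may be very small. The two-loop scaling functions may well remain accurate above it.
- We expect (P) and (O) to fill the respective phases, but have not proved this.
- For $2<a\le3$ we do not decide whether the $\omega^2$ law survives just below $T_c$.
- Randomly oriented straight defect lines also have $a=2$, but their large deviations are not Gaussian and require a separate analysis.

Within these limits, the theorem suggests an acoustic signature of correlated defects with $a\le2$. In the ordered phase, the loss per cycle $\alpha/\omega$ decreases more slowly than any power of the frequency.
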